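\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Small representations of $\SL_n(\Z)$]{Small representations and uniform representation growth for $\SL_n(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

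\begin{abstract}
We count the irreducible representations of $\SL_n(\Z)$ with finite image uniformly in $n$, a problem raised by Harman. We first classify those of dimension less than $2^{3n^2/16-1}$ and compute their characters in the Hall algebra of finite $\Z[x,x^{-1}]$-modules. As an application, for large $n$ the number of those of dimension at most $C^n$ equals the number of such modules of order at most $C$, and this grows faster than any polynomial in $C$. We further show that the logarithm of the number of those of dimension at most $2^{kn}$ is within absolute constant factors of $k\min(k,n)$, for all $n\ge3$ and $k\ge1$. As an example, we find the smallest representations of each prime power level for $n\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

The representation growth of arithmetic groups has been studied intensively over the last twenty years. For $n\ge3$, let $R_n(X)$ be the number of irreducible complex representations of $\SL_n(\Z)$ with finite image and dimension at most $X$. For fixed $n$, this function grows polynomially \cite{LM}; see also \cite{LL}. Aizenbud and Avni \cite{AA16,AA18} showed that the degree of growth is bounded independently of $n$, and Budur \cite{Bu} showed that it is at most $2$. These are asymptotic statements in $X$, with constants depending on $n$. On the other hand, a nontrivial representation with finite image has dimension exponential in $n$ \cite{TZ,BMK}, so the first representations appear when $X=C^n$ with $C$ bounded. Harman \cite[\S5.4]{Ha} pointed out that the Aizenbud--Avni bounds give little information on low-dimensional representations, and proposed that a logarithmic counterpart of them should hold there.

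Over a finite field the small representations are well understood, through the eta correspondence of Gurevich and Howe \cite{GH20,GH21} and the character levels of Guralnick, Larsen and Tiep \cite{GLT}. Up to twist, the representations of $\GL_n(\F_q)$ of dimension about $q^{kn}$ come from those of $\GL_k(\F_q)$. There are about $q^k$ of them, so their number is polynomial in $C=q^k$. For the groups $\SL_n(\Z/p^\ell)$, however, no classification of all irreducible representations is available. This leaves the following question: which representations of $\SL_n(\Z)$ are small, and how many are there, when $n$ and $X$ vary together?

In this paper, we first attach an irreducible representation $\eta(M,\rho)$ to each finite abelian group $M$ of rank less than $n/2$ and each irreducible representation $\rho$ of $\Aut(M)$ (Theorem \ref{eta}). Its character is obtained by multiplying by semisimple modules in a Hall algebra (Theorem \ref{char}). We then prove that every irreducible representation with finite image and dimension less than $2^{3n^2/16-1}$ has this form, whatever its level (Theorem \ref{exhaust}). Let $\cM(C)$ be the number of isomorphism classes of finite $\Z[x,x^{-1}]$-modules of order at most $C$. We deduce that
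$$R_n(C^n)=\cM(C)\qquad\text{for each $C\ge1$ and all sufficiently large $n$},$$
and that $\log R_n(2^{kn})\sim\log\cM(2^k)$ whenever $k\to\infty$ and $k=o(n)$ (Theorem \ref{stable}). Since $\log\cM(2^k)$ has order $k^2$, the polynomial behaviour seen over finite fields fails over $\Z$. Our main result, Theorem \ref{main}, covers all ranges at once:
$$\tfrac1{225}\,k\min(k,n)\le\log_2R_n(2^{kn})\le176\,k\min(k,n)\qquad(n\ge3,\ k\ge1).$$
Thus the growth changes its nature when $\log X$ is of order $n^2$.

The construction of $\eta(M,\rho)$ is a version of a familiar one. Over a field it is the eta correspondence, and it also appears in the theory of VI-modules \cite{GW}. For related constructions over finite rings see \cite{BO,CMO}, and for the underlying calculus of relations see \cite{Kn}. What is new here is the exhaustion theorem and the resulting counts. They rest on a descent through eigenspaces of column subgroups, modelled on the derivatives of Bernstein and Zelevinsky \cite{BZ}. Its first step is the orbit counting used for minimal degrees in \cite{BMK}. We do not claim that $3/16$ is optimal, and we do not determine the leading constant in $\log_2\cM(2^k)$; we only place it between $1/15$ and $1/3$.

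The paper has two parts. Sections 2--4 construct and classify the small representations. Sections 5 and 6 count them and work out the smallest ones of each level, which also settles a question in \cite[\S2]{Ha}. The estimates for $\cM(C)$ are proved in the Appendix.

\subsection*{Notation}
Throughout, $n\ge3$, $\Gamma=\SL_n(\Z)$, $L=\Z^n$ and $\log=\log_2$. Representations are complex and finite dimensional, and those of profinite groups are continuous. We write $\Irr_n$ for the set of isomorphism classes of irreducible representations of $\Gamma$ with finite image, $\cl(G)$ for the number of conjugacy classes of a finite group $G$, and $x_{ab}(t)=1+tE_{ab}$ for an elementary matrix.

We use the congruence subgroup theorem \cite{Me,BLS}: for $m\ge3$ and $q\ge1$, the normal closure of $x_{12}(q)$ in $\SL_m(\Z)$ is the principal congruence subgroup of level $q$. Since $\SL_m(\Z)$ is dense in $\prod_p\SL_m(\Z_p)$, it has the following consequences.
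\begin{enumerate}
\item[(C1)] Each $\pi\in\Irr_n$ is uniquely a tensor product $\bigotimes_p\pi_p$ of irreducible representations of the groups $\SL_n(\Z_p)$, almost all of them trivial.
\item[(C2)] If $m\ge3$ and some $x_{ab}(p^\ell)$ acts trivially in a representation of $\SL_m(\Z_p)$, then so does the principal congruence subgroup of level $p^\ell$.
\end{enumerate}

The rank $r(M)$ of a finite abelian group $M$ is its minimal number of generators. Let $\epsilon_j(M)$ be the number of epimorphisms $\Z^j\to M$. If $r_p$ is the rank of the $p$-part of $M$, then
\begin{equation}\label{eps}
\epsilon_j(M)=|M|^j\prod_p\prod_{i=0}^{r_p-1}(1-p^{i-j})\qquad(j\ge r(M)).
\end{equation}
Finally, put $\beta_p=\prod_{i\ge2}(1-p^{-i})$. Then $\beta_p>1/2$ and $\prod_p\beta_p=\prod_{i\ge2}\zeta(i)^{-1}>2/5$.

\section{The representations $\eta(M,\rho)$ and their characters}

Let $M$ be a finite abelian group and let $E(M)$ be the set of epimorphisms $L\to M$. The group $\Gamma\times\Aut(M)$ acts on $E(M)$ by $(g,\alpha)\phi=\alpha\phi g^{-1}$. It therefore acts unitarily on the space $F(M)$ of complex functions on $E(M)$. For a subgroup $N\le M$, composition with the quotient map gives $\nu_N:E(M)\to E(M/N)$. Let $F^0(M)$ be the orthogonal complement of $\sum_{N\ne0}\nu_N^*F(M/N)$ in $F(M)$. For an irreducible representation $\rho$ of $\Aut(M)$, set
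$$\eta(M,\rho)=\Hom_{\Aut(M)}(\rho,F^0(M)).$$
This is a representation of $\Gamma$ which factors through $\SL_n(\Z/q)$, where $q$ is the exponent of $M$.

We call $M$ \emph{stable} if $2r(M)<n$. Subquotients of stable groups are stable.

\begin{thm}\label{eta}
Let $M$ and $M'$ be stable.
\begin{enumerate}[\rm(1)]
\item The maps $\nu_N^*$ induce an isomorphism $\bigoplus_{N\le M}F^0(M/N)\to F(M)$.
\item Each $\eta(M,\rho)$ is nonzero and irreducible. Moreover, $\eta(M,\rho)\cong\eta(M',\rho')$ if and only if some isomorphism $M\to M'$ carries $\rho$ to $\rho'$.
\end{enumerate}
\end{thm}

The proof is given in the next section. We first apply the theorem to characters and degrees.

Let $\Lambda=\Z[x,x^{-1}]$. A finite $\Lambda$-module is a finite abelian group $M$ with an automorphism $\alpha$, and we denote it by $M_\alpha$. Hence
\begin{equation}\label{Mdef}
\cM(C)=\sum_{|M|\le C}\cl(\Aut(M))
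\end{equation}
is also the number of isomorphism classes of pairs $(M,\rho)$ with $|M|\le C$. Likewise, $g\in\Gamma$ makes $L$ into a $\Lambda$-module $L_g$.

The (completed) Hall algebra of $\Lambda$ consists of the functions on isomorphism classes of finite $\Lambda$-modules, with the associative product
$$(u*v)(Y)=\sum_{Z\le Y}u(Y/Z)\,v(Z);$$
compare \cite[Ch.~II]{Ma}. Define $\mu$ to be zero on modules that are not semisimple, and put
$$\mu\Big(\bigoplus_SS^{d_S}\Big)=\prod_S(-1)^{d_S}|S|^{\binom{d_S}2},$$
where $S$ runs over the simple modules. The $q$-binomial theorem, applied to the socle and to the top of a module, gives Hall's classical formula: $\mu$ is the two-sided inverse of the constant function $\mathbf 1$.

\begin{thm}\label{char}
For stable $M$, the character of $\eta(M,\rho)$ at $g\in\Gamma$ is
$$\frac1{|\Aut(M)|}\sum_{\alpha\in\Aut(M)}\overline{\chi_\rho(\alpha)}\sum_{Z\le Z'\le M_\alpha}\mu(M_\alpha/Z')\,\mu(Z)\,\big|\Hom_\Lambda(L_g,Z'/Z)\big|.$$
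\end{thm}

\begin{proof}
For $Y=M_\alpha$ with $M$ stable, let $t(Y)$ and $e(Y)$ be the traces of $(g,\alpha)$ on $F^0(M)$ and $F(M)$, and let $h(Y)=|\Hom_\Lambda(L_g,Y)|$. Counting fixed points shows that $e(Y)$ is the number of $\Lambda$-epimorphisms $L_g\to Y$. Sorting homomorphisms by their images gives $h=\mathbf 1*e$.

The element $(g,\alpha)$ sends the summand indexed by $N$ in Theorem \ref{eta}(1) to the one indexed by $\alpha N$. Only submodules of $Y$ therefore contribute to the trace, and $e=t*\mathbf 1$. Both identities hold on a class of modules closed under subquotients, so $t=\mu*h*\mu$ on that class. Projecting to the $\rho$-isotypic component gives the formula.
\end{proof}

\begin{exam}
For $M=\Z/p$, let $d_\alpha$ be the dimension of the $\alpha$-eigenspace of $g$ on $\F_p^n$. The formula reads $\frac1{p-1}\sum_{\alpha\in\F_p^\times}\overline{\rho(\alpha)}\,(p^{d_\alpha}-2)$. These are the Weil characters of $\SL_n(\F_p)$.
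\end{exam}

\begin{prop}\label{degree}
Let $M$ be stable of rank $r$, and let $b+c=n$. Then
$$\epsilon_b(M)\epsilon_c(M)\frac{\dim\rho}{|\Aut(M)|}\le\dim\eta(M,\rho)\le\epsilon_n(M)\frac{\dim\rho}{|\Aut(M)|}.$$
In particular,
\begin{equation}\label{deg}
\tfrac25|M|^{n-r}\le\dim\eta(M,\rho)\le|M|^n.
\end{equation}
\end{prop}

\begin{proof}
The group $\Aut(M)$ acts freely on $E(M)$, which gives the upper bounds.

Let $v_1,\dots,v_n$ be the standard basis of $L$. Take an epimorphism $\phi_1:\langle v_1,\dots,v_b\rangle\to M$ and a tuple $\xi=(\xi_1,\dots,\xi_c)$ generating the character group of $M$. Define
$$f_{\phi_1,\xi}(\phi)=\begin{cases}\prod_{i=1}^c\xi_i(\phi(v_{b+i})),&\text{if $\phi$ extends $\phi_1$},\\0,&\text{otherwise}.\end{cases}$$
For $N\ne0$, the group $N^c$ acts on the extensions of $\phi_1$ by translating their last $c$ values. This action preserves $\nu_N$ and multiplies $f_{\phi_1,\xi}$ by a nontrivial character. Hence $f_{\phi_1,\xi}\in F^0(M)$. These $\epsilon_b(M)\epsilon_c(M)$ functions are pairwise orthogonal and are permuted freely by $\Aut(M)$. The first lower bound follows.

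Now take $b=r$. We have $\epsilon_r(M)\ge|\Aut(M)|$. Since $n-2r+1\ge2$, formula \eqref{eps} gives $\epsilon_{n-r}(M)\ge|M|^{n-r}\prod_p\beta_p$. This proves \eqref{deg}.
\end{proof}

\section{Proof of Theorem \ref{eta}}

\begin{lem}\label{trans}
If $H$ is a finite abelian group with $r(H)<n$, then $E(H)$ is a single $\Gamma$-orbit.
\end{lem}

\begin{proof}
By density of $\Gamma$ in $\prod_p\SL_n(\Z_p)$, we may assume that $H$ is a $p$-group and replace $\Gamma$ by $\SL_n(\Z_p)$. Fix an epimorphism $\Z_p^r\to H$ with $r=r(H)$. Every epimorphism $\Z_p^n\to H$ lifts to a map $\Z_p^n\to\Z_p^r$, and the lift is onto by Nakayama's lemma. As $r<n$, the group $\SL_n(\Z_p)$ is transitive on such maps.
\end{proof}

\begin{lem}\label{hom}
Let $M,M'$ be stable.
\begin{enumerate}[\rm(1)]
\item The dimension of $\Hom_\Gamma(F(M),F(M'))$ is the number of triples $(N,N',\theta)$, where $N\le M$, $N'\le M'$ and $\theta:M/N\to M'/N'$ is an isomorphism.
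\item The space $\Hom_\Gamma(F^0(M),F^0(M'))$ is spanned by the maps induced by isomorphisms $M\to M'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(\phi,\phi')\in E(M)\times E(M')$, the image of $(\phi,\phi'):L\to M\times M'$ is a subgroup $H$ projecting onto both factors. Every subgroup of $M\times M'$ has rank at most $r(M)+r(M')<n$. By Lemma \ref{trans}, the $\Gamma$-orbits of pairs therefore correspond bijectively to these subgroups $H$. By Goursat's lemma, the subgroups $H$ correspond to the triples $(N,N',\theta)$, via
$$H=\{(m,m')\mid\theta(m+N)=m'+N'\}.$$
This proves (1).

Define $T_H:F(M)\to F(M')$ by $(T_Hf)(\phi')=\sum f(\phi)$, the sum being over those $\phi$ for which the image of $(\phi,\phi')$ is \emph{contained} in $H$. The $T_H$ are related to the orbit basis by a matrix that is unitriangular with respect to inclusion. So they also form a basis of $\Hom_\Gamma(F(M),F(M'))$.

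The condition on $\phi$ says that $\theta\circ\nu_N(\phi)=\nu_{N'}(\phi')$. Thus $T_H=\nu_{N'}^*\,\theta_*\,(\nu_N)_*$, where $(\nu_N)_*$ is the adjoint of $\nu_N^*$. If $N\ne0$, then $T_H$ kills $F^0(M)$. If $N'\ne0$, then its image is orthogonal to $F^0(M')$. Every $\Gamma$-map $F^0(M)\to F^0(M')$ is obtained from a $\Gamma$-map $F(M)\to F(M')$ by restriction and orthogonal projection. Hence (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eta}]
Let $W=\bigoplus_{N\le M}F^0(M/N)$. The map $W\to F(M)$ is onto, by the definition of $F^0$ and induction on $|M|$. For each isomorphism class of groups $Q$, let $n_Q$ be the number of $N\le M$ with $M/N\cong Q$. Lemma \ref{hom} gives
$$\dim\End_\Gamma W=\sum_Qn_Q^2\dim\End_\Gamma F^0(Q)\le\sum_Qn_Q^2|\Aut(Q)|=\dim\End_\Gamma F(M).$$
A proper quotient of a semisimple representation has a strictly smaller endomorphism algebra. So $W\to F(M)$ is an isomorphism, proving (1), and equality holds above.

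In particular, the surjection $\C[\Aut(M)]\to\End_\Gamma F^0(M)$ is bijective. By the double centralizer theorem, the $\eta(M,\rho)$ for fixed $M$ are nonzero, irreducible and pairwise non-isomorphic. By Lemma \ref{hom}(2), non-isomorphic groups $M$ give non-isomorphic representations.
\end{proof}

\section{Level sequences and an exhaustion theorem}

Fix a prime $p$ and put $G=\SL_n(\Z_p)$ and $s=\lfloor(n-1)/2\rfloor$. For $1\le j\le s+1$, let $G_j\le G$ be the special linear group on the coordinates $2j-1,\dots,n$. Its matrices have size $m_j=n-2j+2$, so that $G_1=G$ and $m_s\in\{3,4\}$. Write $G_j(p^\ell)$ for its principal congruence subgroup of level $p^\ell$. For $j\le s$, let
$$U_j=\Big\{\prod_{a\ge2j}x_{a,2j-1}(t_a)\ \Big|\ t_a\in\Z_p\Big\}\cong\Z_p^{m_j-1}$$
be the first column subgroup of $G_j$.

Given a nonzero representation $V$ of $G$, we construct integers $\ell_1,\dots,\ell_s\ge0$ and nonzero subspaces $V=V_0\supseteq V_1\supseteq\dots\supseteq V_s$, with $V_j$ stable under $G_{j+1}$.

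Suppose $V_{j-1}$ is given, and let $p^{\ell_j}$ be the exponent of the image of $U_j$ in $\GL(V_{j-1})$. Some character of $U_j$ of order exactly $p^{\ell_j}$ occurs in $V_{j-1}$. The special linear group on the coordinates $2j,\dots,n$ lies in $G_j$ and normalizes $U_j$. Since $m_j-1\ge2$, it permutes these characters transitively. Hence all of them occur, with equal multiplicity. Let $V_j\subseteq V_{j-1}$ be the eigenspace of the character
$$\psi_j:\prod_ax_{a,2j-1}(t_a)\longmapsto\exp(2\pi i\,t_{2j}/p^{\ell_j}).$$
As $G_{j+1}$ normalizes $U_j$ and fixes $\psi_j$, it stabilizes $V_j$.

By (C2), $G_j(p^{\ell_j})$ acts trivially on $V_{j-1}$. It follows that $\ell_1\ge\dots\ge\ell_s$, and that $p^{\ell_1}$ is the level of $V$. We call $(\ell_1,\dots,\ell_s)$ the \emph{level sequence} of $V$, and
$$w(V)=\sum_{j=1}^s\ell_j(n-2j+1)$$
its \emph{weight}.

\begin{prop}\label{descent}
Let $V$ be a nonzero representation of $G$ of weight $w$.
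\begin{enumerate}[\rm(1)]
\item We have $\dim V\ge\beta_p\,p^w$.
\item There is an open subgroup $H\le G$ of index at most $p^{5w}$, depending only on the level sequence, such that $V^H\ne0$.
\item If $V$ is irreducible and $\ell_{r+1}=0$ for some $0\le r<s$, then $V$ embeds in $F\big((\Z/p^{\ell_1})^{2r}\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\ell_j\ge1$, then $U_j$ has $p^{\ell_j(m_j-1)}(1-p^{-(m_j-1)})$ characters of order $p^{\ell_j}$. So $\dim V_{j-1}$ is at least this number times $\dim V_j$. If $\ell_j=0$, then $V_j=V_{j-1}$. The numbers $m_j-1=n-2j+1$ are distinct integers $\ge2$. Multiplying the inequalities gives (1).

(2) Put $H_{s+1}=1$ and $H_j=G_j(p^{\ell_j})H_{j+1}$, a subgroup of $G_j$. Then $H=H_1$ fixes $V_s$ pointwise. Recall that, for $\ell\ge1$,
$$|\SL_m(\Z/p^\ell)|=p^{\ell(m^2-1)}\prod_{i=2}^m(1-p^{-i}).$$
For $j<s$ this gives
$$[G_j:H_j]\le[G_j:G_j(p^{\ell_j})G_{j+1}]\,[G_{j+1}:H_{j+1}]\le p^{4\ell_j(m_j-1)}[G_{j+1}:H_{j+1}].$$
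Also $[G_s:H_s]\le p^{\ell_s(m_s^2-1)}\le p^{5\ell_s(m_s-1)}$. Hence $[G:H]\le p^{5w}$.

(3) The group $G_{r+1}$ acts trivially on $V_r$, and
$$V_r=\{v\in V\mid uv=\psi_j(u)v\text{ for all }u\in U_j,\ j\le r\}.$$
Let $c\le2r<d$ and $j\le r$. The matrix $x_{dc}(t)$ commutes with $x_{a,2j-1}(u)\in U_j$ unless $a=c$. In that case it conjugates this element to $x_{c,2j-1}(u)\,x_{d,2j-1}(tu)$. Since $d>2j$, the matrix $x_{dc}(t)$ normalizes $U_j$ and fixes $\psi_j$. It therefore stabilizes $V_r$.

As $n-2r\ge3$, we may choose $d'>2r$ with $d'\ne d$. Then
$$x_{dc}(t)=[x_{dd'}(1),x_{d'c}(t)].$$
Both entries of the commutator stabilize $V_r$, and the first acts trivially on it. Hence $x_{dc}(t)$ acts trivially on $V_r$.

These matrices and $G_{r+1}$ generate the group $P$ of all elements of $G$ whose first $2r$ rows are those of the identity matrix. So $V_r$ is fixed by $P\,G_1(p^{\ell_1})$. This is the stabilizer of the coordinate projection $L\to(\Z/p^{\ell_1})^{2r}$, and (3) follows from Frobenius reciprocity.
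\end{proof}

\begin{thm}\label{exhaust}
Let $\pi\in\Irr_n$, and suppose that $\dim\pi_p<\frac12p^{3n^2/16}$ for every prime $p$. Then $\pi\cong\eta(M,\rho)$ for a pair $(M,\rho)$ with $M$ stable, and the pair is unique up to isomorphism. In particular, this holds whenever $\dim\pi<2^{3n^2/16-1}$.
\end{thm}

\begin{proof}
Put $t=\lceil n/4\rceil$, so that $1\le t\le s$. If the level sequence of $\pi_p$ had $\ell_t\ge1$, then
$$w(\pi_p)\ge\sum_{j=1}^t(n-2j+1)=t(n-t)\ge3n^2/16.$$
This contradicts Proposition \ref{descent}(1). Hence $\ell_t=0$.

By Proposition \ref{descent}(3), $\pi_p$ embeds in $F(B_p)$ for a finite $p$-group $B_p$ of rank at most $2(t-1)<n/2$. We take $B_p=0$ when $\pi_p$ is trivial. Then $B=\bigoplus_pB_p$ is stable, and $\pi$ embeds in $\bigotimes_pF(B_p)=F(B)$. Now apply Theorem \ref{eta}.
\end{proof}

The same descent bounds the number of all representations. The exponent below is larger than that in \cite{Bu}; what we need is that the constant does not depend on $n$.

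\begin{cor}\label{poly}
For all $n\ge3$ and $X\ge1$, we have $R_n(X)\le(5X/2)^7$.
\end{cor}

\begin{proof}
A level sequence of weight $w$ is determined by the partition of $w$ having $\ell_j$ parts equal to $n-2j+1$. So there are at most $2^w\le p^w$ such sequences. By Proposition \ref{descent}(2), the irreducible representations of $\SL_n(\Z_p)$ with a given sequence all occur in one permutation representation of degree at most $p^{5w}$. Thus at most $p^{6w}$ irreducible representations have weight $w$.

For $\pi\in\Irr_n$, put $D(\pi)=\prod_pp^{w(\pi_p)}$. At most $D^6$ elements of $\Irr_n$ have $D(\pi)=D$. Proposition \ref{descent}(1) gives $\dim\pi\ge\frac25D(\pi)$. Summing over $D\le5X/2$ proves the claim.
\end{proof}

\section{Counting the representations}

We use the following estimates from the Appendix (Lemma \ref{Mbounds}), valid for real $k\ge0$:
\begin{equation}\label{Mest}
15\lfloor k/15\rfloor^2\le\log\cM(2^k)\le\tfrac13k^2+4k,\qquad\log\cM(2^{k+1})\le\log\cM(2^k)+4k+3.
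\end{equation}
Since $n-r(M)>n/2$ for stable $M$, the bound \eqref{deg} also gives
\begin{equation}\label{order}
\dim\eta(M,\rho)\le2^{kn}\quad\Longrightarrow\quad\log|M|\le2k+\tfrac2n\log\tfrac52\le2k+1.
\end{equation}

\begin{thm}\label{stable}
\begin{enumerate}[\rm(1)]
\item For each real $C\ge1$, we have $R_n(C^n)=\cM(C)$ for all sufficiently large $n$.
\item For $1\le k\le n/8$, we have
$$0\le\log R_n(2^{kn})-\log\cM(2^k)=O(k+k^3/n),$$
with an absolute implied constant. In particular, if $k\to\infty$ and $k=o(n)$, then
$$\big(\tfrac1{15}-o(1)\big)k^2\le\log R_n(2^{kn})\le\big(\tfrac13+o(1)\big)k^2.$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) For large $n$ we have $C^n<2^{3n^2/16-1}$. By Theorem \ref{exhaust} and \eqref{order}, every representation counted by $R_n(C^n)$ is some $\eta(M,\rho)$ with $|M|\le2C^2$. These pairs form a finite list independent of $n$, and all of them are stable for large $n$. For each of them, \eqref{deg} shows that for large $n$ we have $\dim\eta(M,\rho)\le C^n$ if and only if $|M|\le C$. Now use Theorem \ref{eta}(2) and \eqref{Mdef}.

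(2) A group of order at most $2^k$ has rank at most $k<n/2$, so it is stable. Hence $R_n(2^{kn})\ge\cM(2^k)$ by \eqref{deg}.

Conversely, $n\ge8$ and so $kn\le n^2/8<3n^2/16-1$. Thus every representation counted is some $\eta(M,\rho)$. Put $m=\log|M|$. Then $r(M)\le m\le2k+1$, and \eqref{deg} gives $mn\le kn+2+m^2$. It follows that $m\le k+j$, where $j=11k^2/n\le11k/8$. Therefore $R_n(2^{kn})\le\cM(2^{k+j})$. Applying the last inequality of \eqref{Mest} $\lceil j\rceil$ times gives
$$\log\cM(2^{k+j})\le\log\cM(2^k)+(j+1)(4(k+j)+3),$$
and the last term is $O(k+k^3/n)$. The final assertion follows from \eqref{Mest}.
\end{proof}

\begin{cor}
There is no polynomial $f$ such that, for every $C\ge1$, the inequality $R_n(C^n)\le f(C)$ holds for infinitely many $n$.
\end{cor}

\begin{proof}
By Theorem \ref{stable}(1), such an $f$ would satisfy $f(2^{15t})\ge\cM(2^{15t})\ge2^{15t^2}$ for all integers $t\ge1$.
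\end{proof}

\begin{exam}
The groups $0$, $\Z/2$, $\Z/3$, $\Z/4$ and $(\Z/2)^2$ have automorphism groups with $1,1,2,2$ and $3$ conjugacy classes. So for large $n$, exactly nine elements of $\Irr_n$ have dimension at most $4^n$.
\end{exam}

We now come to the main result.

\begin{thm}\label{main}
For every integer $n\ge3$ and every real $k\ge1$,
$$\tfrac1{225}\,k\min(k,n)\le\log R_n(2^{kn})\le176\,k\min(k,n).$$
\end{thm}

\begin{proof}
Write $R=R_n(2^{kn})$. We begin with the upper bound. If $kn<3n^2/16-1$, then $k<n$. By Theorem \ref{exhaust}, \eqref{order} and \eqref{Mest},
$$\log R\le\log\cM(2^{2k+1})\le\tfrac13(2k+1)^2+4(2k+1)\le15k^2.$$
Otherwise $kn\ge3n^2/16-1\ge n^2/16$, so that $n\le16\min(k,n)$. Since $kn\ge3$, Corollary \ref{poly} gives
$$\log R\le7\big(kn+\log\tfrac52\big)\le11kn\le176\,k\min(k,n).$$

For the lower bound, Theorem \ref{eta} and \eqref{deg} show that $R$ is at least the number of pairs $(M,\rho)$ with $M$ stable and $|M|\le2^k$. For a prime $p$ and an integer $t\ge1$, let
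$$M_{p,t}=(\Z/p^3)^{4t}\oplus(\Z/p)^{3t}.$$
This group has order $p^{15t}$ and rank $7t$, so it is stable if $15t\le n$. By Lemma \ref{classes}(1), it contributes at least $p^{15t^2}$ pairs. We also use the following consequence of Bertrand's postulate: for each real $Y\ge2$ there is a prime $p$ with $\sqrt Y\le p\le Y$. There are four cases.
\begin{itemize}
\item If $k\le n$ and $k<15$, the groups $0$ and $\Z/2$ give $\log R\ge1\ge k^2/225$.
\item If $15\le k\le n$, take $M_{2,t}$ with $t=\lfloor k/15\rfloor\ge k/30$. Then $\log R\ge15t^2\ge k^2/60$.
\item If $k>n\ge15$, take $t=\lfloor n/15\rfloor\ge n/30$ and choose $p$ as above for $Y=2^{k/(15t)}$. Then $|M_{p,t}|\le2^k$ and $\log R\ge15t^2\log p\ge kt/2\ge kn/60$.
\item If $k>n$ and $n<15$, choose $p$ as above for $Y=2^k$. The groups $0$ and $\Z/p$ give $R\ge p$, so $\log R\ge k/2\ge kn/28$.\qedhere
\end{itemize}
\end{proof}

\section{Computing the smallest representations of level $p^\ell$}

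A representation of $\SL_n(\Z/p^\ell)$, with $\ell\ge1$, has \emph{level} $p^\ell$ if it does not factor through $\SL_n(\Z/p^{\ell-1})$. For $\ell=1$ the smallest irreducible ones were found in \cite{TZ}, and for general $\ell$ a lower bound on their degree is given in \cite{BMK}. Harman \cite[\S2]{Ha} suggested that, with finitely many exceptions, the unique smallest one is the space of functions with sum zero on $\mathbb P^{n-1}(\Z/p^\ell)$. We now determine them for $n\ge5$. Put $d_0=1$ and
$$d_\ell=|\mathbb P^{n-1}(\Z/p^\ell)|=p^{(\ell-1)(n-1)}\,\frac{p^n-1}{p-1}\qquad(\ell\ge1).$$

\begin{thm}\label{smallest}
Let $n\ge5$ and $\ell\ge1$. The irreducible representations of level $p^\ell$ and degree at most $2p^{\ell(n-1)}$ are exactly the $\eta(\Z/p^\ell,\rho)$. Their degrees are
$$\dim\eta(\Z/p^\ell,\rho)=\begin{cases}d_\ell-d_{\ell-1},&\text{if $\rho$ factors through $(\Z/p^{\ell-1})^\times$},\\ d_\ell,&\text{otherwise}.\end{cases}$$
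Hence the minimal degree is $d_\ell-d_{\ell-1}$, and it is attained by exactly $|(\Z/p^{\ell-1})^\times|$ representations.
\end{thm}

\begin{proof}
The subgroups of $\Z/p^\ell$ form a chain, so
$$F(\Z/p^\ell)\cong F^0(\Z/p^\ell)\oplus F(\Z/p^{\ell-1}).$$
The group $(\Z/p^\ell)^\times$ acts freely on $E(\Z/p^\ell)$ with $d_\ell$ orbits. This gives the stated degrees, which are less than $2p^{\ell(n-1)}$. The orbits of the congruence subgroup of level $p^{\ell-1}$ on $E(\Z/p^\ell)$ are the fibres of the map to $E(\Z/p^{\ell-1})$. So this subgroup has no nonzero fixed vector in $F^0(\Z/p^\ell)$, and each $\eta(\Z/p^\ell,\rho)$ has level $p^\ell$.

Conversely, let $V$ be irreducible of level $p^\ell$ and degree at most $2p^{\ell(n-1)}$. Its level sequence has $\ell_1=\ell$. If $\ell_2\ge1$, then Proposition \ref{descent}(1) gives
$$\dim V\ge\beta_p\,p^{\ell(n-1)+n-3}>2p^{\ell(n-1)},$$
a contradiction. So $\ell_2=0$. By Proposition \ref{descent}(3) and Theorem \ref{eta}, we have $V\cong\eta(M,\rho)$ for a quotient $M$ of $(\Z/p^\ell)^2$. Since $V$ has level $p^\ell$, the exponent of $M$ is $p^\ell$. Thus $M\cong\Z/p^\ell\oplus\Z/p^j$ with $0\le j\le\ell$.

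Suppose $j\ge1$. The ratio $\epsilon_2(M)/|\Aut(M)|$ counts the subgroups of $\Z^2$ with quotient isomorphic to $M$. It is at least $p^{\ell-j}$, as is shown by the subgroups $p^j\langle(1,c),(0,p^{\ell-j})\rangle$ with $0\le c<p^{\ell-j}$. Also $\epsilon_{n-2}(M)\ge\beta_p|M|^{n-2}$ by \eqref{eps}. Proposition \ref{degree} with $b=2$ now gives
$$\dim V\ge\beta_p\,p^{\ell(n-1)+j(n-3)}>2p^{\ell(n-1)},$$
again a contradiction. Hence $j=0$.
\end{proof}

Thus, for $n\ge5$, the smallest representation of level $p^\ell$ is unique only when $\ell=1$ or $p^\ell=4$. For $\ell\ge2$, the space of functions with sum zero is reducible, and its constituent of level $p^\ell$ is one of the smallest representations.

\appendix
\section{The number of finite $\Z[x,x^{-1}]$-modules}

It remains to prove the estimates used in Section 5. The lower bound counts commuting pairs, in the manner of Higman's bound for unitriangular groups \cite{Hi}.

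For a finite abelian $p$-group $M$, put $h_i=\dim_{\F_p}p^{i-1}M/p^iM$. Then $h_1\ge h_2\ge\cdots$ and $|\End(M)|=p^{\sum h_i^2}$. The quotient of $\End(M)$ by its radical is the product of the matrix algebras over $\F_p$ of sizes $h_i-h_{i+1}$.

\begin{lem}\label{classes}
\begin{enumerate}[\rm(1)]
\item If $M=(\Z/p^3)^{4t}\oplus(\Z/p)^{3t}$, then $\cl(\Aut(M))\ge p^{15t^2}$.
\item If $|M|=p^m$, then $\cl(\Aut(M))\le p^{m^2/3+2m}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M_1=\{y\in M\mid p^2y=0\}$ and $M_2=p^2M$. These have orders $p^{11t}$ and $p^{4t}$. Put
$$U=\{f\in\End(M)\mid fM\subseteq M_1,\ fM_1\subseteq M_2,\ fM_2=0\}.$$
An element of $U$ sends the $4t$ standard generators of order $p^3$ to arbitrary elements of $M_1$, and the $3t$ standard generators of order $p$ to arbitrary elements of $M_2$. So $|U|=p^{56t^2}$.

For $f\in U$, the map $f'\mapsto ff'-f'f$ is a homomorphism from $U$ to $\Hom(M/M_1,M_2)$, a group of order $p^{16t^2}$. Hence the subgroup $1+U$ of $\Aut(M)$ contains at least $p^{(112-16)t^2}$ commuting pairs. Since $(h_1,h_2,h_3)=(7t,4t,4t)$, we have $|\Aut(M)|\le p^{81t^2}$. The number of commuting pairs in a finite group $A$ is $|A|\cl(A)$. Therefore $\cl(\Aut(M))\ge p^{(96-81)t^2}$.

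(2) The kernel of the surjection $\Aut(M)\to\prod_i\GL_{h_i-h_{i+1}}(\F_p)$ has order $p^Q$, where
$$Q=\sum_ih_i^2-\sum_i(h_i-h_{i+1})^2=\sum_i(2h_ih_{i+1}-h_{i+1}^2).$$
There are at most $p^d$ characteristic polynomials of degree $d$, and each belongs to at most $2^d$ similarity classes. So $\cl(\GL_d(\F_p))\le p^{2d}$, and $\cl(\Aut(M))\le p^{Q+2m}$. Finally $m=\sum h_i$, and expanding gives
$$m^2-3Q=(h_1-2h_2+h_3)^2+3h_3^2+2\sum_{i\ge4}h_i\Big(2h_i-2h_{i-1}+\sum_{j\le i-2}h_j\Big).$$
This is nonnegative, because $h_1+h_2\ge2h_{i-1}$ for $i\ge4$.
\end{proof}

\begin{lem}\label{Mbounds}
The inequalities \eqref{Mest} hold for all real $k\ge0$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{Mdef} and Lemma \ref{classes}(1), with $p=2$ and $t=\lfloor k/15\rfloor$.

For the upper bound, let $|M|=q=\prod_pp^{m_p}$. Since $\sum_pm_p^2\log p\le(\log q)^2$, Lemma \ref{classes}(2) gives
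$$\cl(\Aut(M))\le q^2\,2^{(\log q)^2/3}.$$
There are at most $\prod_p2^{m_p}\le q$ abelian groups of order $q$. Summing over $q\le2^k$ gives $\cM(2^k)\le2^{k^2/3+4k}$.

For the last inequality, put $C=2^k$. A nonzero $\Lambda$-module of order at most $2C$ is an extension of a simple module $\Lambda/\mathfrak m$ by a module $Z$ with $|Z|\le C$. Here $\mathfrak m=(p,f)$, where $f$ is monic and irreducible modulo $p$, and $p^{\deg f}\le2C$. So there are at most $(2C)^2$ choices for $\mathfrak m$. The group $\Ext^1_\Lambda(\Lambda/\mathfrak m,Z)$ is a quotient of $\Hom_\Lambda(\mathfrak m,Z)$. As $\mathfrak m$ has two generators, this group has order at most $C^2$. Hence
$$\cM(2C)\le1+4C^4\cM(C)\le8C^4\cM(C),$$
as required.
\end{proof}

\end{document}
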